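# Sharp lower bound on eigenvector overlaps for arbitrarily deformed non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a deterministic $N\times N$ matrix of polynomially bounded norm, and let $X$ have independent centred entries of variance $1/N$. We bound all diagonal eigenvector overlaps of $\Lambda+X$ from below by an explicit function of the eigenvalue, with no assumption on the spectrum of $\Lambda$. For complex Gaussian noise and every $\Lambda$, the same function is an upper bound on average. In the bulk we improve the bound $N^{1-\epsilon}$ of Cipolloni, Erdős, Henheik and Schröder to $cN/\log N$, and we show that the logarithm is necessary. We obtain $c\sqrt{N/\log N}$ at sharp edges and $cN/\log N$ at critical edges. The main tool is a barrier argument that controls the operator norm of a two-resolvent chain on the logarithmic scale.

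## 1. Introduction

Adding a small random matrix is a standard way to stabilise the eigenvalues of a non-normal matrix. The noise is itself non-normal, however, and so it creates some instability of its own. This paper determines the size of that instability for a general deterministic matrix and throughout the spectrum.

### 1.1. Diagonal eigenvector overlaps

Let $\mu_i$ be an eigenvalue of $\Lambda+X$, with unit left and right eigenvectors

$$\boldsymbol u_i^*(\Lambda+X)=\mu_i\boldsymbol u_i^*,\qquad(\Lambda+X)\boldsymbol v_i=\mu_i\boldsymbol v_i .$$

The *diagonal overlap* $\mathcal O_{ii}:=|\langle\boldsymbol u_i,\boldsymbol v_i\rangle|^{-2}$ is the squared condition number of $\mu_i$. For the Ginibre ensemble its mean was found in [8] and its distribution in [4, 17].

Our starting point is the theorem of Cipolloni, Erdős, Henheik and Schröder [10]. It states that if $\|\Lambda\|\lesssim1$, then with very high probability

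$$\mathcal O_{ii}\ge N^{1-\epsilon}\qquad\text{for all }\mu_i\text{ in the bulk.}\tag{1.1}$$

For $\Lambda=0$, an edge analogue of (1.1) follows from [12], the limiting law of a single overlap is universal [23], and off-diagonal overlaps were estimated in [13]. Upper bounds for deformed matrices appear in [1, 16, 20].

We improve these lower bounds in three ways.

1. We treat every eigenvalue and every $\Lambda$ with $\|\Lambda\|\le N^{C_0}$. By scaling, this includes $\Lambda+\gamma X$ with polynomially small $\gamma$.
2. We identify the local scale $\mathcal K=N\omega^2/(\pi\varrho)$ of the overlap. Here $\varrho$ is a regularised eigenvalue density and $\omega$ solves a scalar equation. In the bulk this agrees with the prediction of [21] for the mean overlap.
3. Whenever $N\omega^2\ge N^\epsilon$, we replace the loss $N^\epsilon$ by a logarithmic one. In the bulk the resulting order $N/\log N$ is best possible.

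### 1.2. Thermalisation of left and right eigenvectors

The lower bound is the case $B=I$ of an estimate on $\langle\boldsymbol u_i,B\boldsymbol v_i\rangle$ for deterministic $B$. This is a form of the Eigenstate Thermalisation Hypothesis (ETH).

Two recent works are close to ours. Cipolloni, Erdős and Henheik [9] proved ETH for a Wigner matrix with an arbitrary Hermitian deformation, up to a factor $N^\epsilon$; see also [15] for correlated mean-field matrices. These models do not include the Hermitisation of $\Lambda+X$, whose diagonal blocks carry no noise. Cipolloni and Landon [14] proved single-resolvent local laws on the logarithmic scale for $\Lambda=0$ and deduced optimal delocalisation. Overlaps require two resolvents.

### 1.3. Barriers along a characteristic

We pass from eigenvectors to the resolvent $G$ of the Hermitisation as in [10]. That paper estimates the trace of a chain of the form $\operatorname{Im}G\,B\operatorname{Im}G\,B^*$. On the logarithmic scale the trace would give only $N/(\log N)^2$, so we estimate the operator norm. We do this through the complete homogeneous symmetric polynomial of degree $p\sim\log N$ in the eigenvalues of the chain, whose evolution closes by Newton's identity. This observable is reminiscent of the eigenvector moments in [5].

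We follow $\Lambda+\sqrt sX$ for $s\in[0,1]$ while the spectral parameter moves along a characteristic. Characteristics go back to Pastur [24]; see also [25]. The zigzag method [7, 11] alternates such a flow with the removal of a Gaussian component. Our barrier lemma is an infinitesimal form of this alternation, and it needs no local law as an input. The weights in our entrywise bound are those of [9], and we track $\langle G\rangle$ together with $\langle G^2\rangle$ as in [14].

### 1.4. Notations

We write $\langle H\rangle$ for the normalised trace. The norms $\|H\|$, $\|H\|_{\rm hs}$ and $\|H\|_{\rm tr}$ are the operator norm and the unnormalised Hilbert–Schmidt and trace norms. The coordinate vectors are $\boldsymbol e_i$, and

$$\hat Y:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad E_1:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad E_2:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad E_-:=E_1-E_2 .$$

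The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $N$, and $f\sim g$ means $f\lesssim g\lesssim f$. The dimension $N$ is always large in terms of the fixed parameters.

## 2. Main results

**Assumption 2.1.** The entries of $X$ are independent real or complex random variables with $\mathbf EX_{ij}=0$, $\mathbf E|X_{ij}|^2=1/N$ and $\mathbf E|\sqrt NX_{ij}|^k\le C_k$ for all $k\ge 1$. The matrix $\Lambda\in\mathbf C^{N\times N}$ is deterministic and $\|\Lambda\|\le N^{C_0}$.

The entries need not be identically distributed, and $\mathbf EX_{ij}^2$ is unrestricted. Our lower bounds hold for every choice of $\boldsymbol u_i,\boldsymbol v_i$, so the spectrum need not be simple.

### 2.1. Lower bound on the overlaps

For $z\in\mathbf C$ and $L>0$ put $A=\Lambda-z$. Let $\omega=\omega_L(z)>0$ solve

$$\langle P\rangle+\frac{L}{N\omega^2}=1,\qquad P:=(AA^*+\omega^2)^{-1},\quad Q:=(A^*A+\omega^2)^{-1}.\tag{2.1}$$

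The solution exists and is unique, because the left side decreases from $\infty$ to $0$. For $B\in\mathbf C^{N\times N}$ define

$$\mathcal V_L(z,B):=\omega^2\langle PBQB^*\rangle+\frac{|\langle PBQA^*\rangle|^2}{\langle P^2\rangle+L/(N\omega^4)},\qquad \mathcal N_L(z,B):=\frac{\omega^2}{N}\big\|P^{1/2}BQ^{1/2}\big\|^2 .\tag{2.2}$$

In this subsection $L=\log N$, and we set

$$\varrho(z):=\frac{\mathcal V_L(z,I)}{\pi},\qquad\mathcal N(z):=\mathcal N_L(z,I),\qquad\boxed{\mathcal K(z):=\frac{N\omega(z)^2}{\pi\varrho(z)}}\,.$$

The function $\varrho$ is a probability density (Lemma 3.2). Formally setting $L=0$ gives the known density of the Brown measure of $\Lambda$ plus a free circular element [2, 3].

**Theorem 2.2 (Lower bound).** *Let Assumption 2.1 hold and fix $\epsilon,D>0$. There is $c=c(\epsilon,D,C_0)>0$ such that the following holds with probability at least $1-N^{-D}$.*

*(a) Every eigenvalue satisfies $\mathcal O_{ii}\ge N^{-\epsilon}\mathcal K(\mu_i)$.*

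*(b) Every eigenvalue with $N\omega(\mu_i)^2\ge N^\epsilon$ satisfies*

$$\mathcal O_{ii}\ \ge\ \frac{c}{\log N}\cdot\frac{N\omega(\mu_i)^2}{\pi\varrho(\mu_i)+\mathcal N(\mu_i)\log N}\ \ge\ \frac{c\,N\omega(\mu_i)^2}{\log N}.\tag{2.3}$$

The next theorem shows that neither the scale $\mathcal K$ nor the logarithm can be improved.

**Theorem 2.3 (Optimality).** *Let $X$ be a complex Ginibre matrix.*

*(a) For every $\Lambda$ and every Borel set $\Omega\subset\mathbf C$,*

$$\mathbf E\,\frac1N\sum_{i:\,\mu_i\in\Omega}\frac{\mathcal O_{ii}}{\mathcal K(\mu_i)}\le\Big(1+\frac1{\log N}\Big)\int_\Omega\varrho(z)\,\mathrm d^2z .$$

*(b) If $\Lambda=0$, then with probability at least $N^{-3}$ some eigenvalue with $|\mu_i|\le1/N$ has $\mathcal O_{ii}\le N/\log N$.*

For Gaussian noise and every admissible $\Lambda$, the ratios $\mathcal O_{ii}/\mathcal K(\mu_i)$ are therefore all at least $N^{-\epsilon}$, while their expected average is at most $1+o(1)$. We prove the upper bound only in this Gaussian, averaged form. We do not identify the best constant $c$.

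**Example 2.4.** Let $\|\Lambda\|+|z|\lesssim1$, so that $\varrho\gtrsim\omega^2$. If also $\|P\|\lesssim1$, then $\mathcal N\lesssim\varrho/N$, and (2.3) reads $\mathcal O_{ii}\gtrsim\mathcal K(\mu_i)/\log N$.

*(i) Bulk.* The bulk in [10] is the set where $\langle(AA^*+\kappa^{2/3})^{-1}\rangle\ge1$. There $\omega^2\ge\kappa^{2/3}$, so (1.1) improves to

$$\mathcal O_{ii}\ge c\,\kappa^{2/3}N/\log N .$$

By the second bound in (2.3), this holds uniformly in $\kappa^{2/3}\ge N^{-1+\epsilon}$ and $\|\Lambda\|\le N^{C_0}$.

*(ii) Edges.* Put $\chi(z)=\langle(AA^*)^{-1}\rangle$ and $t=(\log N/N)^{1/2}$. Let $z_0$ be a regular edge point in the sense of [7], that is, $\chi(z_0)=1$ and $\|(\Lambda-z_0)^{-1}\|\lesssim1$. Near $z_0$ we have $\chi-\langle P\rangle\sim\omega^2$ and $\langle PQA^*\rangle=\partial_z\chi+O(\omega^2)$. Hence $|\chi(z)-1|\lesssim t$ implies $\omega^2\sim t$ and $\varrho\sim t+|\partial_z\chi|^2$. This gives

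$$\begin{aligned}\mathcal O_{ii}&\gtrsim\sqrt{N/\log N}&&\text{for }|\mu_i-z_0|\lesssim t,&&\text{if }|\partial_z\chi(z_0)|\sim1\ \text{(sharp edge)},\\ \mathcal O_{ii}&\gtrsim N/\log N&&\text{for }|\mu_i-z_0|\lesssim\sqrt t,&&\text{if }\partial_z\chi(z_0)=0\ \text{(critical edge)}.\end{aligned}$$

So eigenvalues at a critical edge obey the same lower bound as those in the bulk.

### 2.2. Thermalisation for general observables

**Theorem 2.5.** *Let Assumption 2.1 hold and fix $\epsilon,D>0$. Let $B\in\mathbf C^{N\times N}$ be deterministic and let $\log N\le L\le\sqrt N$. With probability at least $1-N^{-D}$, every eigenvalue with $N\omega_L(\mu_i)^2\ge N^\epsilon$ satisfies*

$$|\langle\boldsymbol u_i,B\boldsymbol v_i\rangle|^2\le C\,\frac{L^2}{N\omega_L(\mu_i)^2}\Big(\frac{\mathcal V_L(\mu_i,B)}{\log N}+\mathcal N_L(\mu_i,B)\Big),\tag{2.4}$$

*where $C=C(\epsilon,D,C_0)$.*

Since $N\omega_L^2\ge L$, the choice $L=N^\epsilon$ covers the whole spectrum.

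Section 3 derives Theorems 2.2 and 2.5 from Proposition 3.1, which is proved in Sections 4 and 5. The appendices contain the deterministic estimates and the proof of Theorem 2.3.

## 3. Proof of the main results

The key estimate concerns a fixed $z$.

**Proposition 3.1.** *Fix $\epsilon,D>0$. There are $K,C\ge1$, depending only on $\epsilon$ and $D$, with the following property. Suppose that $K\log N\le L\le N$ and $N\omega^2\ge N^\epsilon$, where $\omega=\omega_L(z)$. Put $\eta=L/(N\omega)$ and $Y=A+X$. Then, with probability at least $1-N^{-D}$,*

$$\eta^2\big\|(YY^*+\eta^2)^{-1/2}B\,(Y^*Y+\eta^2)^{-1/2}\big\|^2\le CN\Big(\frac{\mathcal V_L(z,B)}{\log N}+\mathcal N_L(z,B)\Big).\tag{3.1}$$

*The threshold for $N$ is uniform in $A$, $B$ and $L$.*

We also need some deterministic facts, which are proved in Appendix A.

**Lemma 3.2.**

*(i) We have $L/N\le\omega_L^2\le1+L/N$ and $\mathcal N_L\le\mathcal V_L$. Moreover $\mathcal V_L(z,I)+L\,\mathcal N_L(z,I)\le1$.*

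*(ii) We have $\int\mathcal V_L(z,I)\,\mathrm d^2z=\pi$.*

*(iii) For $K\ge1$ we have $\omega_L^2\le\omega_{KL}^2\le K\omega_L^2$, $\ \mathcal N_{KL}\le K\mathcal N_L$ and $\mathcal V_{KL}\le3K^4\mathcal V_L$.*

*Proof of Theorem 2.5.* Write the right side of (2.4) as $C\mathcal E(\mu_i)$. The function $\mathcal E$ is continuous. By the moment assumption, $\|X\|\le N$ with probability at least $1-N^{-D-1}$. On this event the relevant eigenvalues lie in the compact set

$$\{z:\ |z|\le N^{C_0}+N,\ \ N\omega_L(z)^2\ge N^\epsilon\}.$$

Cover this set by at most $N^{2C_0+5}$ compact subsets of diameter at most $1/N$. In each subset choose a point $z$ that minimises $\mathcal E$. Apply Proposition 3.1 at all these points, with $KL$ in place of $L$ and $D+2C_0+6$ in place of $D$.

Let $\mu_i$ lie in the subset represented by $z$, and put $Y=\Lambda+X-z$. Since $\eta=KL/(N\omega_{KL})\ge1/N$, we have $\|Y^*\boldsymbol u_i\|\le\eta$ and $\|Y\boldsymbol v_i\|\le\eta$. The vectors $(YY^*+\eta^2)^{1/2}\boldsymbol u_i$ and $(Y^*Y+\eta^2)^{1/2}\boldsymbol v_i$ thus have squared norm at most $2\eta^2$. By (3.1) and Lemma 3.2(iii),

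$$|\langle\boldsymbol u_i,B\boldsymbol v_i\rangle|^2\le4\eta^4\big\|(YY^*+\eta^2)^{-1/2}B(Y^*Y+\eta^2)^{-1/2}\big\|^2\le12CK^6\mathcal E(z)\le12CK^6\mathcal E(\mu_i).\qquad\square$$

*Proof of Theorem 2.2.* Part (b) is Theorem 2.5 with $B=I$ and $L=\log N$, combined with Lemma 3.2(i).

For (a), assume $\epsilon<1$ and apply Theorem 2.5 with $L=N^{\epsilon/7}$ and with $\epsilon/7$ in place of $\epsilon$. Every eigenvalue is then covered. Lemma 3.2(i) and (iii) give $\mathcal O_{ii}^{-1}\le6CL^6/\mathcal K(\mu_i)\le N^\epsilon/\mathcal K(\mu_i)$. $\square$

## 4. The barrier lemma

We consider functions $\Phi(s,Y)$ on $[0,1]\times\mathbf C^{N\times N}$ that are smooth in the real sense. We assume that, for each fixed $N$, they and all their derivatives are bounded.

Let $\widetilde X$ be an independent copy of $X$, with expectation $\widetilde{\mathbf E}$. Let $\widetilde\partial$ be the derivative in $Y$ in the direction $\widetilde X$. Set

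$$\mathcal L\Phi:=\partial_s\Phi+\tfrac12\widetilde{\mathbf E}\,\widetilde\partial^{\,2}\Phi,\qquad\Gamma(\Phi):=\widetilde{\mathbf E}\,|\widetilde\partial\Phi|^2 .$$

Higher derivatives in single entries are measured by the arrays

$$(\nabla^k\Phi)_{ij}:=N^{-k/2}\max_{|\zeta|=1}\Big|\partial_t^k\Phi(s,Y+t\zeta\boldsymbol e_i\boldsymbol e_j^*)\big|_{t=0}\Big| .$$

We write $|\cdot|_r$ for the $\ell^r$ norm of an array.

**Definition 4.1.** The function $\Phi$ is *$(\vartheta,\nu)$-tame* at a point if, with constants $c_k$ depending only on $k$,

$$|\nabla^k\Phi|_\infty\le c_k\vartheta^k,\quad|\nabla^k\Phi|_2\le c_k\vartheta^k\nu^{1/2}\quad(k\ge1),\qquad|\nabla^k\Phi|_1\le c_k\vartheta^k\nu\quad(k\ge3).\tag{4.1}$$

An entrywise product of such arrays, of total order $k$, again satisfies (4.1). For the $\ell^1$ bound on a product of several factors, apply Cauchy–Schwarz to two of them.

The chain rule therefore gives a *composition rule*. Let $\Phi_1,\dots,\Phi_n$ be real and $(\vartheta,\nu)$-tame. Suppose that the partial derivatives of $f$ of each order $k\ge1$ are $O_k(\Xi)$ at the relevant point, where $\Xi\ge1$. Then $f(\Phi_1,\dots,\Phi_n)$ is $(n\Xi\vartheta,\nu)$-tame.

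**Lemma 4.2 (Barrier lemma).** *Fix $c,D>0$ and put $\lambda=2(D+4)\log N$. Let $(\Phi_\iota)$ be a family of at most $N^3$ real functions with $\Phi_\iota(0,A)\le1/4$, and set*

$$\mathcal G:=\{(s,Y):\ \max_\iota\Phi_\iota(s,Y)\le1\}.$$

*Let $r,\nu\ge0$ be continuous on $[0,1]$, with $\int_0^1r\le1/4$. Let $\vartheta\le N^{-c}$ satisfy $\vartheta^3\int_0^1\nu\le N^{-c}$. Assume that at every point of $\mathcal G$ each $\Phi_\iota$ is $(\vartheta,\nu(s))$-tame and*

$$\mathcal L\Phi_\iota+\lambda\Gamma(\Phi_\iota)\le r(s).\tag{4.2}$$

*Then $(1,A+X)\in\mathcal G$ with probability at least $1-N^{-D}$.*

*Proof.* Fix a smooth, concave, non-decreasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$, $\phi'\le2$ and $\phi=1$ on $[1,\infty)$. Define

$$V_\iota:=\exp\Big(\lambda\Big[\Phi_\iota-\frac34-\int_0^sr\Big]\Big),\qquad V:=\sum_\iota V_\iota,\qquad F:=\phi(V).$$

Then $\{V<1\}\subset\mathcal G$ and $F(0,A)\le2N^3e^{-\lambda/2}=2N^{-D-1}$. On $\{V\ge1\}$ we have $F=1$, and all derivatives of $F$ vanish. On $\{V<1\}$, condition (4.2) gives $\mathcal LV_\iota\le0$. By concavity of $\phi$, it follows that $\mathcal LF\le0$ everywhere.

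On $\{V<1\}$ the chain rule bounds $\nabla^kF$ by $O_k(1)$ sums of the form

$$\lambda^k\sum_{\iota_1,\dots,\iota_m}V_{\iota_1}\cdots V_{\iota_m}\,\Pi_{\iota_1\dots\iota_m},\qquad1\le m\le k .$$

Here each $\Pi$ is a product of derivative arrays of the functions $\Phi_\iota$, of total order $k$. The weights sum to $V^m\le V\le F$. Hence at every point

$$|\nabla^kF|_\infty\lesssim_k(\lambda\vartheta)^k,\qquad|\nabla^kF|_1\lesssim_k(\lambda\vartheta)^k\,\nu(s)\,F\qquad(k\ge3).\tag{4.3}$$

We now use the standard cumulant expansion [19, 22]. For a centred random vector $\xi\in\mathbf R^2$ and a function $f$ with bounded derivatives, it states that

$$\mathbf E\,\xi_{j}f(\xi)=\sum_{m=1}^{n-1}\frac1{m!}\sum_{j_1,\dots,j_m}\operatorname{cum}(\xi_j,\xi_{j_1},\dots,\xi_{j_m})\,\mathbf E\,\partial_{j_1}\!\cdots\partial_{j_m}f(\xi)+O_n\big(\mathbf E|\xi|^{n+1}\,\|f^{(n)}\|_\infty\big).$$

Put $e(s)=\mathbf EF(s,A+\sqrt sX)$. Differentiate in $s>0$ and apply the expansion to each $\xi=(\operatorname{Re}X_{ij},\operatorname{Im}X_{ij})$. The term of index $m$ carries a factor $s^{(m-1)/2}\le1$. The terms with $m=1$ combine with $\partial_sF$ to give $\mathcal LF$. Mixed derivatives are bounded by directional ones through polarisation. Thus

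$$e'(s)\le\mathbf E\,\mathcal LF+O_n\Big(\sum_{k=3}^n\mathbf E|\nabla^kF|_1+N^2\sup|\nabla^{n+1}F|_\infty\Big).$$

For $n=n(c,D)$ large, (4.3) gives $e'\le C(\lambda\vartheta)^3\nu\,e+N^{-D-1}$. Gronwall's inequality yields $e(1)\le N^{-D}$. This proves the lemma, since $F=1$ outside $\mathcal G$. $\square$

## 5. Proof of Proposition 3.1

In this section $C$ and all implicit constants are absolute unless stated otherwise. Let $\delta\in(0,1/10)$ be a small absolute constant and let $c_1=c_1(\epsilon)\in(0,1/2)$. Both are chosen at the end of Section 5.2. Put $p=\lceil c_1\log N\rceil$ and $K=2(D+4)/\delta^2$, so that

$$p\le\log N\le\lambda\le\delta^2L.\tag{5.1}$$

Both sides of (3.1) are quadratic in $B$. We may therefore normalise $B\ne0$ by

$$N\mathcal N_L(z,B)+N\mathcal V_L(z,B)/p=\delta^2.\tag{5.2}$$

### 5.1. The characteristic

Set

$$M=(\hat A-\mathrm i\omega)^{-1},\qquad d_i=(\operatorname{Im}M)_{ii},\qquad\rho=\langle\operatorname{Im}M\rangle=\omega\langle P\rangle,\qquad\kappa_0=2\omega^2\langle P^2\rangle .$$

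Then $\kappa_0\le2\langle P\rangle\le2$, and

$$0<d_i\le1/\omega,\qquad\sum_id_i\le2N\omega,\qquad\sum_id_i^2\le N\kappa_0.\tag{5.3}$$

For $s\in[0,1]$ define

$$x_s=1-s\langle P\rangle,\qquad y_s=x_s+s\kappa_0,\qquad\eta_s=\omega x_s,\qquad q_s=\frac1{N\eta_s^2},$$

$$\beta_s=-\frac{\dot y_s}{y_s},\qquad\kappa_s=\frac{\kappa_0}{x_sy_s},\qquad b_s=L\Big(\frac{x_sy_1}{x_1y_s}\Big)^{1/2},\qquad a_s=\frac{y_1}{y_s^2}+b_sq_s .$$

By (2.1), $x_1=L/(N\omega^2)\ge1/N$. In particular $\eta_1$ is the spectral parameter of Proposition 3.1. From now on we omit the index $s$, so $\eta$ means $\eta_s$. Direct differentiation gives

$$\dot\eta=-\rho,\qquad\dot\beta=\beta^2,\qquad\kappa=\rho/\eta-\beta\ge0,\qquad\dot b=-\kappa b/2,\qquad\dot a\ge2\beta a.\tag{5.4}$$

All drift terms will be compared with the rate

$$\mathfrak r:=\frac1x\Big(\frac{x_1}x\Big)^{1/4}+\frac{y_1}{y^2}+\frac1{x\log N},\qquad\int_0^1\mathfrak r\,\mathrm ds\le4+1+2=7 .$$

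For the last summand we used $\int_0^1\mathrm ds/x\le1+\log(1/x_1)\le2\log N$.

We have $q=x_1/(Lx^2)$, $y_1\ge\kappa_0$ and $y_1/2\le y\le2$. Together with (5.1), these imply

$$b\ge L,\qquad b^2\ge\tfrac12N\omega^2x\kappa_0,\qquad Lq\le bq\le a\lesssim\mathfrak r,\qquad\sqrt{bq/x}\lesssim\mathfrak r,\qquad\frac1{xL}\le\delta^2\mathfrak r.\tag{5.5}$$

### 5.2. Control functions and conclusion of the proof

For a point $(s,Y)$ set

$$G=(\hat Y-\mathrm i\eta)^{-1},\qquad\mathsf B=\begin{pmatrix}0&B\\0&0\end{pmatrix},\qquad R=(\operatorname{Im}G)^{1/2}\,\mathsf B\,(\operatorname{Im}G)^{1/2},\qquad T=RR^*.$$

With $P_Y=(YY^*+\eta^2)^{-1}$ and $Q_Y=(Y^*Y+\eta^2)^{-1}$, we have

$$G=\begin{pmatrix}\mathrm i\eta P_Y&YQ_Y\\Q_YY^*&\mathrm i\eta Q_Y\end{pmatrix},\qquad G^*=-E_-GE_-,\qquad\eta GG^*=\operatorname{Im}G.\tag{5.6}$$

The left side of (3.1) is thus $\|T\|$ evaluated at $(1,A+X)$.

Let $\tau_t=\operatorname{Tr}T^t$ for $t>0$. Define the complete homogeneous symmetric polynomials $h_m$ by

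$$\sum_{m\ge0}h_m\zeta^m=\det(1-\zeta T)^{-1}=\exp\sum_{n\ge1}\frac{\tau_n\zeta^n}n,$$

and put $h_m=0$ for $m<0$. Viewed as polynomials in $\tau_1,\tau_2,\dots$, they satisfy

$$\frac{\partial h_m}{\partial\tau_n}=\frac{h_{m-n}}n,\qquad\sum_{n\ge1}\tau_nh_{m-n}=mh_m,\qquad\sum_{k,l\ge1}\tau_k\tau_lh_{p-k-l}\le p^2h_p.\tag{5.7}$$

The second formula is Newton's identity, and the third follows by applying it twice.

Let $g=\langle\operatorname{Im}G\rangle$, and let $g',g''$ be its derivatives in $\eta$ at fixed $Y$. Then $\langle G\rangle=\mathrm ig$, $\langle G^2\rangle=g'$ and $2\mathrm i\langle G^3\rangle=g''$. Put

$$\Psi_1=N\eta(g-\rho),\qquad\Psi_2=\tfrac13N\eta^2(g'-\beta),\qquad Z=\langle G\mathsf BG\rangle=\mathrm i\eta\langle P_YBQ_YY^*\rangle,$$

$$w_i=\|(\operatorname{Im}G)^{1/2}\mathsf BG\boldsymbol e_i\|^2+\|(\operatorname{Im}G)^{1/2}\mathsf B^*G\boldsymbol e_i\|^2 .$$

We apply Lemma 4.2 to the following functions, where $i,j\le2N$:

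$$\begin{aligned}\Phi^1_{ij}&=\frac{|(G-M)_{ij}|^2}{d_id_j},&\quad\Phi^2_{ij}&=\omega^2|(G\mathsf BG)_{ij}|^2,&\quad\Phi^3_i&=\omega w_i,\\ \Phi^4&=\frac{\Psi_1^2+\Psi_2^2}{(\delta b)^2},&\Phi^5&=\frac{N|Z|^2}{\delta pa},&\Phi^6&=\frac1p\log(1+h_p).\end{aligned}\tag{5.8}$$

Let $\mathcal G$ be the set where all of them are at most one.

**Lemma 5.1 (Drift).** *On $\mathcal G$, each function in (5.8) satisfies $\mathcal L\Phi\le C\sqrt\delta\,\mathfrak r$ and $\Gamma(\Phi)\le C\mathfrak r/L$.*

**Lemma 5.2 (Higher derivatives).** *Let $\theta=N^{-\epsilon/4}$. On $\mathcal G$, each function in (5.8) is $(C^p\theta,\ \theta^{-2}/x)$-tame.*

*Proof of Proposition 3.1.* We first check the initial values. At $(0,A)$ we have $G=M$, $g=\rho$ and $g'=\beta$, so $\Phi^1=\Phi^4=0$. By (5.2), $\|T\|\le\delta^2$ and $\tau_1\le\delta^2p$. Hence $\Phi^2\le\delta^2$ and $\Phi^3\le2\delta^2$.

Since $a_0\ge y_1\ge\omega^2\big(\langle P^2\rangle+L/(N\omega^4)\big)$, we get $\Phi^5\le N\mathcal V_L/(\delta p)\le\delta$. Finally, $h_p\le\det(1-T)^{-1}\le e^{2\tau_1}$ gives $\Phi^6\le2\delta^2+1/p$. All initial values are therefore at most $1/4$.

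By Lemma 5.1 and (5.1), condition (4.2) holds with $r=2C\sqrt\delta\,\mathfrak r$. Fix $\delta$ so that $\int_0^1 r\le1/4$. Then fix $c_1$ so that $C^p\le N^{\epsilon/20}$ in Lemma 5.2. We may take $\vartheta=N^{-\epsilon/5}$ and $\nu=N^{\epsilon/2}/x$, for which $\vartheta^3\int_0^1\nu\le2N^{-\epsilon/10}\log N$.

Lemma 4.2 now shows that $(1,A+X)\in\mathcal G$ with probability at least $1-N^{-D}$. On $\mathcal G$ we have $\|T\|^p\le h_p\le e^p$. By (5.2), this is (3.1). $\square$

### 5.3. Bounds on resolvent chains

A *chain of length* $n\ge1$ is a matrix

$$H_n=G^{(*)}\,\mathsf B_1\,(\operatorname{Im}G)\,\mathsf B_2\cdots(\operatorname{Im}G)\,\mathsf B_n\,G^{(*)} .$$

Here the $\mathsf B_j$ alternate between $\mathsf B$ and $\mathsf B^*$, and each end is either $G$ or $G^*$. The chains of length zero are $G$ and $G^*$. The adjoint of a chain is again a chain.

By (5.6), exchanging $G$ and $G^*$ at one end of $H_n$ only multiplies it by $\pm E_-$ on that side. Also $G=\eta^{-1/2}U(\operatorname{Im}G)^{1/2}$, where $U$ is a unitary commuting with $G$. Up to unitary factors, $\eta H_n$ is therefore an alternating product of $n$ factors $R$ and $R^*$. Consequently

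$$\|H_n\|_{\rm hs}^2=\tau_n/\eta^2,\qquad\|H_n\|_{\rm tr}=\tau_{n/2}/\eta,\qquad\sum_iw_i=2\tau_1/\eta.\tag{5.9}$$

**Lemma 5.3.** *The following bounds hold on $\mathcal G$.*

*(a) $\|T\|\le e$, $\ \tau_1\le ep$, $\ h_{p-1}\le e(1+h_p)$, and $h_m\le e^{ep}$ for $m\le p$.*

*(b) $|G_{ii}|=\eta\|G\boldsymbol e_i\|^2\le2d_i$, $\ |G_{ij}|^2\le4\min(d_i,d_j)/\omega$, and $\|G\|_{\rm hs}^2\le4N/x$.*

*(c) For $n\ge1$: $\ \eta\|H_n\boldsymbol e_i\|^2\le C^nw_i\le C^n/\omega$, $\ |(H_n)_{ij}|\le C^n/\omega$, and $|(H_n)_{ii}|^2\le C^nw_i/\omega$.*

*Proof.* (a) For a standard complex Gaussian vector $\boldsymbol\xi$ we have $m!\,h_m=\mathbf E\langle\boldsymbol\xi,T\boldsymbol\xi\rangle^m$. Hence $(m!\,h_m)^{1/m}$ is non-decreasing in $m$. Combine this with $\|T\|^p\le h_p\le e^p$ and $p/e\le(p!)^{1/p}\le p$.

(b) Use $\Phi^1\le1$, (5.3), (5.6) and the bound $|M_{ij}|^2\le\min(d_i,d_j)/\omega$.

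(c) We have $\|(\operatorname{Im}G)^{1/2}\mathsf B_nG^{(*)}\boldsymbol e_i\|^2\le w_i\le1/\omega$ and $\|R\|^2\le e$. This gives the first bound. For $n\ge2$ it also gives $|(H_n)_{ij}|\le C^n\sqrt{w_iw_j}$, which implies the other two.

For $n=1$, the entry bound is $\Phi^2\le1$. For the diagonal entries, (5.6) shows that $\boldsymbol e_i^*G\mathsf B=\mathrm i\,\boldsymbol e_i^*(\operatorname{Im}G)\mathsf B$ if $i\le N$, and that $\mathsf BG\boldsymbol e_i=\mathrm i\,\mathsf B(\operatorname{Im}G)\boldsymbol e_i$ if $i>N$. Cauchy–Schwarz then gives $|(G\mathsf BG)_{ii}|^2\le2d_iw_i$. $\square$

### 5.4. Proof of the drift estimates, Lemma 5.1

Let $W$ be the Hermitisation of $\widetilde X$, so that $\widetilde\partial G=-GWG$. By independence of the entries, every matrix $H$ satisfies

$$\widetilde{\mathbf E}|\operatorname{Tr}WH|^2\le\frac2N\|H\|_{\rm hs}^2,\qquad\mathcal S[H]:=\widetilde{\mathbf E}\,WHW=\frac{\operatorname{Tr}(HE_2)E_1+\operatorname{Tr}(HE_1)E_2}N+\mathcal S'[H].\tag{5.10}$$

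Here $\mathcal S'[H]_{ij}=(\widetilde{\mathbf E}W_{ij}^2)H_{ji}$, and hence $\|\mathcal S'[H]\|_{\rm hs}\le\|H\|_{\rm hs}/N$.

For $H=G$, $G^2$ and $G\mathsf BG$, the two diagonal blocks have equal traces by (5.6). For these matrices $\mathcal S[H]=\langle H\rangle+\mathcal S'[H]$. Since $\partial_sG=-\mathrm i\rho G^2$, we obtain

$$\mathcal LG=G\Theta G,\qquad\Theta:=\mathrm i(g-\rho)+\mathcal S'[G].\tag{5.11}$$

Products are handled by the rule

$$\mathcal L(F_1F_2)=(\mathcal LF_1)F_2+F_1\,\mathcal LF_2+\widetilde{\mathbf E}\,\widetilde\partial F_1\,\widetilde\partial F_2 .$$

In particular, wherever a scalar function satisfies $|F|\le1$,

$$\mathcal L|F|^2=2\operatorname{Re}(\bar F\,\mathcal LF)+\Gamma(F),\qquad\Gamma(|F|^2)\le4\Gamma(F).\tag{5.12}$$

Put $\alpha_1=N\eta|Z|+\sqrt{\tau_1}$, and $\alpha_n=\tau_{n/2}$ for $n\ge2$. By (5.9), the norm $\|H_n\|_{\rm hs}$ and both block traces of $H_n$ are bounded by $\alpha_n/\eta$. Therefore

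$$\|\mathcal S[H_n]\|\le2\eta q\alpha_n,\qquad|\operatorname{Tr}\mathcal S[H_m]H_n|\le3q\alpha_m\alpha_n\qquad(m,n\ge1).\tag{5.13}$$

On $\mathcal G$ we have

$$\|\Theta\|/\eta\le\delta bq+2\sqrt{q/x},\qquad q\alpha_1\le\sqrt{\delta paq}+q\sqrt{ep},\qquad q\alpha_2\le epq .$$

By (5.1) and (5.5), it follows that

$$\|\Theta\|+\|\mathcal S[H_1]\|+\|\mathcal S[H_2]\|\lesssim\delta\,\mathfrak r\,\eta.\tag{5.14}$$

**The functions $\Phi^1,\Phi^2,\Phi^3$.** Let $n\le2$. By the product rule, $\mathcal LH_n$ is a bounded linear combination of terms $H'\Theta'H''$. Here $H',H''$ are chains of length at most two, and $\Theta'$ is one of $\Theta$, $\Theta^*$, $\mathcal S[H_1]$, $\mathcal S[H_2]$. Likewise $\widetilde\partial H_n$ is a bounded combination of terms $H'WH''$.

By Lemma 5.3, the rows and columns of these chains have squared norm $O(1/(\omega\eta))$. Thus (5.10) and (5.14) give

$$|\mathcal L(H_n)_{ij}|\lesssim\delta\mathfrak r/\omega,\qquad\Gamma\big((H_n)_{ij}\big)\lesssim q/\omega^2 .$$

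For $n=0$, Lemma 5.3(b) lets us replace $1/\omega$ by $\sqrt{d_id_j}$. The matrix $M$ is constant, $w_i$ is a sum of diagonal entries of two chains of length two, and $q\lesssim\mathfrak r/L$. The claim follows using (5.12).

**The function $\Phi^4$.** We estimate all terms containing $\mathcal S'$ by Cauchy–Schwarz in the Hilbert–Schmidt norm, using $\|G\|_{\rm hs}^2\le4N/x$ and $\|G\|\le1/\eta$. Then (5.11) gives

$$\mathcal Lg=(g-\rho)g'+O\Big(\frac1{N\eta x}\Big),\qquad\mathcal Lg'=(g')^2+(g-\rho)g''+O\Big(\frac1{N\eta^2x}\Big).$$

By (5.4), these equations become

$$\begin{aligned}\mathcal L\Psi_1&=(-\kappa+3q\Psi_2)\Psi_1+O(1/x),\\ \mathcal L\Psi_2&=(-2\kappa+3q\Psi_2)\Psi_2+\tfrac13\eta g''\,\Psi_1+O(1/x).\end{aligned}$$

Moreover, $\Gamma(\Psi_1)+\Gamma(\Psi_2)\lesssim1/x$ by (5.10).

The function $g$ is an average of functions $\eta/(\sigma^2+\eta^2)$. Each of these satisfies $\frac13|\eta g''|\le g/\eta-g'$, and so does their average. Hence

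$$\tfrac13|\eta g''|\le\kappa+q\Psi_1-3q\Psi_2 .$$

On $\mathcal G$ we conclude that

$$\mathcal L\Phi^4\le\frac{\kappa}{(\delta b)^2}\Big(-\Psi_1^2-3\Psi_2^2+2|\Psi_1\Psi_2|\Big)+C\delta bq+\frac{C}{x\delta b},\qquad\Gamma(\Phi^4)\lesssim\frac1{x(\delta b)^2}.$$

The quadratic form in the bracket is non-positive. By (5.5), $\mathcal L\Phi^4\le C\delta\mathfrak r$ and $\Gamma(\Phi^4)\lesssim\mathfrak r/L$.

**The function $\Phi^5$.** Write $H=G\mathsf BG$. The product rule gives

$$\mathcal LZ=g'Z+\langle\Theta(GH+HG)\rangle+\langle\mathcal S'[H]G^2\rangle .$$

We use $\|H\|_{\rm hs}\lesssim\sqrt p/\eta$ and $\delta b\ge1$ to obtain

$$|\mathcal LZ-g'Z|\lesssim\Big(|g-\rho|+\frac1{N\eta}\Big)\frac{\|G\|_{\rm hs}\|H\|_{\rm hs}}N\lesssim\delta bq\sqrt{\frac p{Nx}},\qquad\Gamma(Z)\lesssim\frac{pq^2}N .$$

By (5.4), $2g'-\dot a/a\le6q\Psi_2$. Since $a\ge bq$, (5.12) yields

$$\mathcal L\Phi^5\le C\Big(\delta bq+\sqrt{\delta bq/x}+\frac q{\delta b}\Big)\le C\sqrt\delta\,\mathfrak r,\qquad\Gamma(\Phi^5)\lesssim\frac q{\delta b}\lesssim\frac{\mathfrak r}L .$$

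**The function $\Phi^6$.** The trace $\tau_n=\operatorname{Tr}(\operatorname{Im}G\,\mathsf B\operatorname{Im}G\,\mathsf B^*)^n$ contains $2n$ factors $\operatorname{Im}G$. Thus $\widetilde\partial\tau_n$ consists of $O(n)$ terms $\operatorname{Tr}WH_{2n}$. Similarly, $\mathcal L\tau_n$ consists of $O(n)$ terms $\operatorname{Tr}\Theta^{(*)}H_{2n}$ and, for each $1\le m<2n$, of $O(n)$ terms $\operatorname{Tr}\mathcal S[H_m]H_{2n-m}$. By (5.9), (5.10), (5.13) and (5.14),

$$\Gamma(\tau_n)\lesssim n^2q\tau_n^2,\qquad|\mathcal L\tau_n|\lesssim n\,\delta\mathfrak r\,\tau_n+nq\sum_{m=1}^{2n-1}\alpha_m\alpha_{2n-m}.$$

The chain rule reads

$$\mathcal Lh_p=\sum_n\frac{h_{p-n}}n\,\mathcal L\tau_n+\frac12\sum_{k,l}\frac{h_{p-k-l}}{kl}\,\widetilde{\mathbf E}\,\widetilde\partial\tau_k\,\widetilde\partial\tau_l .$$

Using (5.7), we find

$$\Gamma(h_p)\lesssim qp^2h_p^2,\qquad|\mathcal Lh_p|\lesssim\delta\mathfrak r\,ph_p+qp^2h_p+q\Sigma,\qquad\Sigma:=\sum_{n\ge1}h_{p-n}\sum_{m=1}^{2n-1}\alpha_m\alpha_{2n-m}.$$

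We split $\Sigma$ according to the pair $(m,2n-m)$, and we use $\tau_{k+1/2}^2\le\tau_k\tau_{k+1}$.

- Pairs of even numbers contribute at most $p^2h_p$, by (5.7).
- Pairs $(2k+1,2l+1)$ with $k,l\ge1$ also contribute at most $p^2h_p$, because $2\tau_{k+1/2}\tau_{l+1/2}\le\tau_k\tau_{l+1}+\tau_{k+1}\tau_l$.
- By Cauchy–Schwarz and (5.7), pairs with exactly one member equal to $1$ contribute
$$2\alpha_1\sum_{l\ge1}h_{p-1-l}\,\tau_{l+1/2}\le2\alpha_1\,p\sqrt{h_{p-1}h_p}\le\alpha_1^2h_{p-1}+p^2h_p .$$
- The pair $(1,1)$ contributes $\alpha_1^2h_{p-1}$.

Thus $\Sigma\le3p^2h_p+2\alpha_1^2h_{p-1}$. On $\mathcal G$ we have

$$pq\lesssim\delta\mathfrak r,\qquad q\alpha_1^2\le2N|Z|^2+2q\tau_1\lesssim\delta p\,\mathfrak r,\qquad h_{p-1}\le e(1+h_p).$$

Concavity of the logarithm now gives

$$\mathcal L\Phi^6\le\frac{\mathcal Lh_p}{p(1+h_p)}\le C\delta\mathfrak r,\qquad\Gamma(\Phi^6)\lesssim q\lesssim\frac{\mathfrak r}L .\qquad\square$$

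### 5.5. Contributions from higher order cumulants: proof of Lemma 5.2

It suffices to prove the claimed tameness for the functions

$$\frac{G_{ij}}{\sqrt{d_id_j}},\qquad\omega(H_1)_{ij},\qquad\omega(H_2)_{ij},\qquad\frac{\Psi_1}b,\qquad\frac{\Psi_2}b,\qquad\eta\operatorname{Tr}G\mathsf BG,\qquad\tau_1,\dots,\tau_p.\tag{5.15}$$

The lemma then follows from the composition rule. For $\Phi^5$ we use $N\delta pa\ge\eta^{-2}$. For $\Phi^6$ we use that all partial derivatives of $h_p$ in $\tau_1,\dots,\tau_p$ are at most $e^{ep}$, by (5.7) and Lemma 5.3(a).

For each function $F$ in (5.15) we must show, up to a factor $c_kC^{pk}$, that

$$|\nabla^kF|_\infty\le\theta^k,\qquad|\nabla^kF|_2\le\theta^{k-1}x^{-1/2}\quad(k\ge1),\qquad|\nabla^kF|_1\le\theta^{k-2}x^{-1}\quad(k\ge3).\tag{5.16}$$

We suppress factors $C^p$ in the rest of the proof.

**Step 1: Structure of the derivatives.** Changing one entry of $Y$ moves $\hat Y$ in a direction

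$$\Delta=\zeta\boldsymbol e_l\boldsymbol e_m^*+\bar\zeta\boldsymbol e_m\boldsymbol e_l^*,\qquad l\le N<m .$$

The $k$-th derivative of $G$ in this direction is $(-1)^kk!\,G(\Delta G)^k$. Write matrix entries as traces against $\boldsymbol e_j\boldsymbol e_i^*$. The $k$-th derivative of $F$ is then a sum of at most $k!(4p)^k$ terms

$$\operatorname{Tr}(\Delta J_1\Delta J_2\cdots\Delta J_k)$$

with bounded coefficients. For $\Psi_1/b$ and $\Psi_2/b$ there is an additional prefactor $1/b$.

We call the matrices $J_1,\dots,J_k$ *links*. They do not depend on $l$, $m$ or $\zeta$, and they are of two types.

The *plain* links are $G$, $G^*$, $\eta G^2$ and $\eta^2G^3$. By Lemma 5.3(b) and (5.3), they satisfy

$$\max_{i,j}|J_{ij}|\le\frac1\omega,\qquad\|J\|_{\rm hs}^2\le\frac Nx,\qquad\sum_i|J_{ii}|^2\le N\kappa_0 .$$

The *small* links are the following:

- the chains $H_n$ with $1\le n\le2p$;
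- the matrices $\eta GH_1$ and $\eta H_1G$;
- the rank-one matrices $\boldsymbol y_1\boldsymbol y_2^*$, where each vector has the form $G^{(*)}\boldsymbol e_i/\sqrt{d_i}$ or $\sqrt\omega H_n\boldsymbol e_i$ with $n\le2$.

They satisfy

$$\max_{i,j}|J_{ij}|\le\frac1\omega,\qquad\|J\|_{\rm hs}^2\le\frac1{\eta^2}\le\frac Nx,\qquad\sum_i|J_{ii}|^2\le\frac1{\omega\eta}\le N .$$

For the chains, this follows from Lemma 5.3 and (5.9). For $\eta GH_1$ we use $\eta\|G\|\le1$ and $|(\eta GH_1)_{ij}|^2\lesssim d_iw_j$, and $\eta H_1G$ is symmetric. For the rank-one links we use $\|\boldsymbol y\|_\infty^2\lesssim1/\omega$ and $\|\boldsymbol y\|^2\lesssim1/\eta$. The comparisons with $N$ hold because $N\omega\eta\ge L$.

Every term contains a small link, except for the terms coming from $\Psi_1/b$ and $\Psi_2/b$.

**Step 2: Bounds on single factors.** Expand each $\Delta$. Every term becomes a sum of $2^k$ products of link entries. The indices $l$ and $m$ each occur $k$ times, so there are as many entries $J_{ll}$ as entries $J_{mm}$.

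Pair these diagonal entries and distribute the factor $N^{-k/2}$. The product then consists of *off-diagonal factors* $N^{-1/2}|J_{lm}|$ or $N^{-1/2}|J_{ml}|$, of order one, and *pairs* $N^{-1}|J_{ll}J'_{mm}|$, of order two. If there is a prefactor $1/b\le1$, attach it to a pair, or discard it if there is no pair.

Call a factor *marked* if it contains a small link or the prefactor $1/b$. We have $(N\omega^2)^{-1/2}\le\theta^2$, and (5.5) gives $\kappa_0/b\lesssim\theta^2x^{-1/2}$. As arrays in $(l,m)$, the factors therefore obey these bounds:

| factor | order | $\ell^\infty$ norm | $\ell^2$ norm | $\ell^2$ norm if marked |
|---|---|---|---|---|
| off-diagonal | $1$ | $\theta^2$ | $x^{-1/2}$ | $\min(x^{-1/2},\,\theta^2x^{-1})$ |
| pair | $2$ | $\theta^4$ | $1$ | $\theta^2x^{-1/2}$ |

**Step 3: Summation.** The $\ell^\infty$ bound in (5.16) is immediate from the table.

Call a factor *good* if it is off-diagonal or a marked pair. A good factor of order $j$ has $\ell^2$ norm at most $\theta^{j-1}x^{-1/2}$. Every product contains a good factor. Bounding the other factors in $\ell^\infty$ proves the $\ell^2$ bound.

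Let $k\ge3$, so that there are at least two factors. If two of them are good, Cauchy–Schwarz gives the $\ell^1$ bound. Otherwise the product contains an unmarked pair, and its only good factor is marked. These two factors have total order at most four, and their product has $\ell^1$ norm at most $\theta^2/x$. Bounding the remaining factors in $\ell^\infty$ gives $\theta^{k-2}/x$. This proves (5.16). $\square$

## Appendix A. Properties of the deterministic scale: Proof of Lemma 3.2

(i) The bounds on $\omega$ follow from (2.1) and $0\le\omega^2\langle P\rangle\le1$. The operator norm is at most the Hilbert–Schmidt norm, so $\mathcal N_L\le\mathcal V_L$.

For $B=I$, use $QA^*=A^*P$ and Cauchy–Schwarz to get

$$\langle PQ\rangle\le\langle P^2\rangle,\qquad|\langle PQA^*\rangle|^2\le\langle P^2\rangle\langle P^2AA^*\rangle .$$

Hence $\mathcal V_L(z,I)\le\langle P\rangle$. Also $\mathcal N_L(z,I)\le1/(N\omega^2)$, and we conclude by (2.1).

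(ii) Consider

$$f(z,t)=\langle\log(AA^*+t)\rangle-t+\frac LN\log t,\qquad U(z)=f(z,\omega(z)^2).$$

Equation (2.1) says that $\partial_tf=0$ at $t=\omega^2$. At this point

$$\partial_z\partial_{\bar z}f=\omega^2\langle PQ\rangle,\qquad\partial_z\partial_tf=\langle PQA^*\rangle,\qquad\partial_t^2f=-\langle P^2\rangle-\frac L{N\omega^4}.$$

Implicit differentiation gives

$$\partial_z\partial_{\bar z}U=\partial_z\partial_{\bar z}f-\frac{|\partial_z\partial_tf|^2}{\partial_t^2f}=\mathcal V_L(z,I).$$

Moreover $\partial_zU=-\langle A^*P\rangle=1/z+O(|z|^{-2})$ as $z\to\infty$. Stokes' theorem proves the claim.

(iii) Primes refer to the parameter $KL$. By (2.1), $\omega^2$ increases with $L$, while $\omega^2/L=1/(N(1-\langle P\rangle))$ decreases. Hence $\omega^2\le\omega'^2\le K\omega^2$. It follows that $P/K\le P'\le P$, and similarly for $Q$. This gives $\mathcal N_{KL}\le K\mathcal N_L$.

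Write (2.2) as $\mathcal V_L=v_1+|v_2|^2/v_3$. Then $v_1'\le Kv_1$ and $v_3'\ge v_3/K^2$. Let $\sigma_k$ be the singular values of $A$, and put $p_k=(\sigma_k^2+\omega^2)^{-1}$. Expressing $B$ in the left and right singular bases of $A$, we have

$$v_2=\frac1N\sum_k\sigma_kp_k^2B_{kk},\qquad v_1\ge\frac1N\sum_k\omega^2p_k^2|B_{kk}|^2 .$$

Since $\sigma_k(p_k^2-p_k'^2)\le2K\omega^2\sigma_kp_k^3\le K\omega p_k^2$, Cauchy–Schwarz gives $|v_2'-v_2|^2\le K^2v_1v_3$. Therefore

$$\mathcal V_{KL}\le Kv_1+2K^2|v_2|^2/v_3+2K^4v_1\le3K^4\mathcal V_L.\qquad\square$$

## Appendix B. Gaussian noise: Proof of Theorem 2.3

We use the partial Schur decomposition formula [23, Section 2]; see also [17, 18]. Let $\boldsymbol v$ be uniform on the unit sphere of $\mathbf C^N$, and let $V$ be an $N\times(N-1)$ isometry onto $\boldsymbol v^\perp$. Put $Y=AV+X'$, where $X'$ has independent complex Gaussian entries of variance $1/N$. Let $\boldsymbol u$ be a unit normal to the range of $Y$. The formula states that, for measurable $f\ge0$,

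$$\mathbf E\sum_if(\mu_i,\mathcal O_{ii})=\frac{N^N}{\pi(N-1)!}\int\mathbf E\Big[e^{-N\|A\boldsymbol v\|^2}\,|\det V^*Y|^2\,f\big(z,|\langle\boldsymbol u,\boldsymbol v\rangle|^{-2}\big)\Big]\mathrm d^2z.\tag{B.1}$$

Note that $|\det V^*Y|^2=|\langle\boldsymbol u,\boldsymbol v\rangle|^2\det Y^*Y$.

The next identity reduces to the formula of [8] when $\Lambda=0$. Other representations of the mean overlap for deformed matrices appear in [6, 26].

**Lemma B.1.** *Let $\boldsymbol\xi$ be a standard complex Gaussian vector. Let $t_*(z)$ be the positive part of the largest eigenvalue of $\boldsymbol\xi\boldsymbol\xi^*/N-A^*A$. For measurable $\varphi\ge0$,*

$$\mathbf E\sum_i\mathcal O_{ii}\,\varphi(\mu_i)=\frac{N^2}\pi\int\varphi(z)\,\mathbf E\,t_*(z)\,\mathrm d^2z .$$

*Proof.* Put $S=A^*A$, and let $e_k$ denote the elementary symmetric polynomials. The Cauchy–Binet formula and the orthogonality of distinct Gaussian minors give

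$$\mathbf E[\det Y^*Y\mid\boldsymbol v]=\sum_{k=0}^{N-1}e_k(V^*SV)\frac{(N-k)!}{N^{N-1-k}}=N^2\int_0^\infty te^{-Nt}\det(V^*SV+t)\,\mathrm dt.\tag{B.2}$$

By Cramer's rule, $\det(V^*SV+t)=\det(S+t)\langle\boldsymbol v,(S+t)^{-1}\boldsymbol v\rangle$. Inserting this into (B.1), the density of the left side at $z$ equals

$$\frac{N^2}\pi\cdot\frac{N^N}{(N-1)!}\int_0^\infty t\det(S+t)\,\mathbf E\Big[e^{-N\langle\boldsymbol v,(S+t)\boldsymbol v\rangle}\langle\boldsymbol v,(S+t)^{-1}\boldsymbol v\rangle\Big]\mathrm dt.\tag{B.3}$$

For $t>0$, we have $t_*=t$ exactly when $\langle\boldsymbol\xi,(S+t)^{-1}\boldsymbol\xi\rangle=N$. Hence the map $(t,\boldsymbol v)\mapsto\boldsymbol\xi=\sqrt{N(S+t)}\,\boldsymbol v$ is a bijection onto $\{t_*>0\}$. Its Jacobian is

$$\tfrac12N^N\det(S+t)\,\langle\boldsymbol v,(S+t)^{-1}\boldsymbol v\rangle .$$

The sphere has area $2\pi^N/(N-1)!$, and $\boldsymbol\xi$ has density $\pi^{-N}e^{-\|\boldsymbol\xi\|^2}$. This change of variables identifies (B.3) with $N^2\,\mathbf Et_*/\pi$. $\square$

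*Proof of Theorem 2.3.* (a) Let $L=\log N$ and $t>\omega^2$. The event $t_*>t$ means that $\langle\boldsymbol\xi,(S+t)^{-1}\boldsymbol\xi\rangle>N$. The exponential Markov inequality with parameter $t-\omega^2$ gives

$$\mathbf P(t_*>t)\le e^{-N(t-\omega^2)}\frac{\det(S+t)}{\det(S+\omega^2)}\le e^{-N(t-\omega^2)(1-\langle P\rangle)}=e^{-L(t/\omega^2-1)} .$$

Hence $\mathbf Et_*\le\omega^2(1+1/L)$. Apply Lemma B.1 with $\varphi=\mathbf 1_\Omega/(N\mathcal K)$.

(b) Take $f=\mathbf 1(|z|\le1/N)\,\mathbf 1(\mathcal O\le1/t)$ in (B.1), with $t=\log N/N$. The law of $Y=X'-zV$ has density

$$\exp\big(-2N\operatorname{Re}(\bar z\operatorname{Tr}V^*Y)-N(N-1)|z|^2\big)$$

with respect to the law of $X'$. Multiply this density by $e^{-N|z|^2}$ and integrate over $|z|\le1/N$. By Jensen's inequality, the result is at least $\pi/(eN^2)$.

For $Y=X'$, the line spanned by $\boldsymbol u$ is uniform and independent of $Y^*Y$. In particular $\mathbf P(|\langle\boldsymbol u,\boldsymbol v\rangle|^2\ge t)=(1-t)^{N-1}$. By (B.2), $\mathbf E\det Y^*Y=N!/N^{N-1}$. The expected number of eigenvalues in question is therefore at least

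$$e^{-1}\,t\,(1-t)^{N-1}\ge N^{-2}.$$

This number never exceeds $N$, so it is nonzero with probability at least $N^{-3}$. $\square$
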